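\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SW}{\mathrm{SW}}

\title{\bf One Pass Is Enough:\\ A Short Proof of the Information-Distortion Tradeoff in Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{one-sided matching}, $n$ agents rank $n$ items, and an algorithm that may \emph{query} a few of the values behind these rankings looks for a matching of high social welfare. Amanatidis, Birmpas, Filos-Ratsikas and Voudouris proved that $1+\lambda+\lambda\log n$ queries per agent suffice for \emph{distortion} $2n^{1/(\lambda+1)}$. We give a short proof of a stronger statement: for every $k\ge1$, distortion $1+n^{1/k}$ is achievable with $k$ queries per agent. The algorithm visits each agent once and calls no subroutine. Its analysis is a single inequality, summed over the agents.
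\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{one-sided matching} problem \citep{HZ79} asks for an assignment of $n$ items to $n$ agents, one item each, that maximizes the total value of the agents for what they receive. An algorithm is usually told only how each agent ranks the items. The worst-case factor that it loses against the optimum is its \emph{distortion} \citep{PR06}, and for general values this factor is unbounded.

\citet{ABFV22} showed that a few \emph{value queries} per agent change the picture. Their central result is the following tradeoff.\footnote{Theorem numbers for that paper refer to its arXiv version of September 2020. Logarithms are to base $2$.}

\medskip
\noindent\textbf{Tradeoff Theorem} (\citealp[Theorem~2]{ABFV22}). \emph{For every integer $\lambda\ge0$, there is a deterministic algorithm that makes at most $1+\lambda+\lambda\log n$ queries per agent and has distortion at most $2n^{1/(\lambda+1)}$.}
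\medskip

\noindent With a separate and much longer argument, they also obtained distortion $O(n^{2/3}\sqrt{\log n})$ from two queries when the values of each agent sum to $1$. Later papers strengthened both results \citep{ABFV24,ES25,AFV26}. The algorithms behind these bounds begin by collecting the top values of all the agents, and then return to the agents with further questions. This suggests the following question.

\begin{quote}
\emph{Can the whole tradeoff be derived from one greedy pass over the agents?}
\end{quote}

\subsection{Our Contribution}

We show that it can.
\begin{itemize}[leftmargin=15pt,itemsep=4pt]
\item In Section~\ref{sec:upper}, we prove that a one-pass algorithm with $k$ queries per agent has distortion at most $1+n^{1/k}$. The case $k=\lambda+1$ gives the Tradeoff Theorem, with its constant and without the $\lambda\log n$ extra queries. The case $k=2$ gives the two-query guarantee, with a better bound and no normalization.
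\item In Section~\ref{sec:lower}, for completeness, we rederive the lower bounds of \citet{ABFV22}. They show that the bound above has the right order for every constant $k$. The instances are essentially theirs, and we only shorten the counting.
\end{itemize}
Table~\ref{tab:results} compares the upper bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
 & Queries per agent & Distortion\\
\hline
\citet{ABFV22} & $k+(k-1)\log n$ & $2n^{1/k}$\\
\citet{ABFV22}, unit-sum values & $2$ & $O(n^{2/3}\sqrt{\log n})$\\
\citet{ABFV24} & $2$ & $1+2\sqrt n$\\
\citet{ES25} & $k$ & $O(k\,n^{1/k})$\\
\citet{AFV26} & $k\ge2$ & $1+r_k\le 2+(n-2)^{1/k}$\\
Theorem~\ref{thm:main} & $k\ge1$ & $1+n^{1/k}$\\
\hline
\end{tabular}
\caption{Deterministic upper bounds. Here $r_k\ge1$ solves $(r_k-1)r_k^{k-1}=n-2$.}
\label{tab:results}
\end{table}

\subsubsection*{Technical Overview}

Suppose first that all values are known. Give each item a \emph{price}, equal to the value that its current holder has for it. Let each agent in turn take the item for which her value most exceeds the price, displacing the holder. This classical rule is a $2$-approximation: an agent's value for any item is at most her gain plus the price of that item, and the gains and the final prices each add up to the welfare obtained.

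To follow the rule exactly, we would need $n$ queries per agent. However, \emph{among items of equal price, the ranking of an agent already tells us which one she would take}. We therefore sort the items into $k$ groups of similar price and query only her favorite item in each group. The two-part accounting survives, and the grouping inflates the price part by a factor of $n^{1/k}$. The bound $1+1$ becomes $1+n^{1/k}$.

\subsection{Related Work}

Value queries were introduced to the study of distortion by \citet{ABFV21}, in the context of voting. The algorithm of \citet{ABFV22} for the Tradeoff Theorem approximates each valuation function by binary searches and then solves a maximum-weight matching problem. The two-query algorithm of \citet{ABFV24} also ends with a maximum-weight matching, after constructing an auxiliary many-to-one assignment that determines the second query. \citet{ES25} extended their bound to any constant number of queries.

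The closest work, and the simplest proof of a $k$-query bound that we know of, is due to \citet[Section~3.1]{AFV26}. Their algorithm queries all top values and matches an agent with the largest one. It then makes $k-1$ passes with decreasing thresholds, in which each unmatched agent is queried about her favorite unmatched item. Their proof establishes a maximality lemma, sorts the optimal edges into three types according to which endpoints were matched and when, and charges them to the edges of the output. Our proof needs no preliminary round, no repeated passes, no maximality lemma and no comparison of matching times, since the same inequality applies to every optimal edge. Nothing is lost in the bound: $n^{1/k}\le r_k$ whenever $n\ge4$ and $k\ge2$.\footnote{If $r_k^{k-1}<2$, then also $r_k<2$, and so $(r_k-1)r_k^{k-1}<2\le n-2$. Hence $r_k^{k-1}\ge2$, and $r_k^k=n-2+r_k^{k-1}\ge n$.}

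Several of our ingredients are borrowed. The full-information rule and its accounting are the greedy algorithm for submodular welfare \citep{FNW78,LLN06}, in the form known as online matching with free disposal \citep{FKMMP09}. Geometric scales are used throughout the work on value queries, and tying such a scale to a running maximum is familiar from streaming algorithms \citep{BMKK14}. From \citet{AFV26} we take the idea of exempting the most valuable edge from the multiplicative loss, which is what improves our bound from about $2n^{1/k}$ to $1+n^{1/k}$. To our knowledge, the new step is to group the items by price, so that the greedy rule can be run with $k$ queries.

\section{Model definition}\label{sec:model}

Let $N$ be a set of $n\ge2$ agents and $A$ a set of $n$ items. Agent $i$ has a private valuation function $v_i:A\to\mathbb R_{\ge0}$ and a known ranking $\succ_i$ that is \emph{consistent} with it, meaning that $a\succ_i b$ implies $v_i(a)\ge v_i(b)$. Her \emph{favorite} item in a set is the one she ranks highest. Valuations are \emph{unrestricted} unless we call them \emph{unit-sum}, which means that $\sum_{j\in A}v_i(j)=1$ for all $i$. A \emph{matching} $X=(x_i)_{i\in N}$ gives distinct items to the agents, and its \emph{social welfare} is $\SW(X)=\sum_{i\in N}v_i(x_i)$.

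\begin{definition}
A \emph{$k$-query algorithm} is a deterministic procedure that reads the rankings, adaptively asks for at most $k$ values $v_i(j)$ of each agent $i$, and outputs a matching $Y$. Its \emph{distortion} is the least $D\in[1,\infty]$ such that $\SW(X)\le D\cdot\SW(Y)$ for all valuations, all consistent rankings and all matchings $X$.
\end{definition}

\section{Distortion Guarantees from a Single Pass}\label{sec:upper}

Fix an integer $k\ge1$ and let $r=n^{1/k}$. The algorithm splits the current range of prices $[0,P]$ at the \emph{levels}
\begin{equation}\label{eq:levels}
t_\ell=\frac{r^\ell-1}{n-1}\,P\quad(\ell=0,\dots,k),
\qquad\text{so that}\qquad
t_0=0,\quad t_k=P,\quad t_\ell=r\,t_{\ell-1}+t_1 .
\end{equation}

\begin{mdframed}[backgroundcolor=white!90!gray]
\textsc{$k$-PriceGreedy}

\medskip\noindent
Initially, every item $j$ has no holder and has price $p(j)=0$.

\medskip\noindent
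For each agent $i$, in any order:
\begin{itemize}[itemsep=3pt,topsep=4pt]
\item Compute the levels for $P=\max_j p(j)$. Partition the items into groups $A_1,\dots,A_k$ such that $t_{\ell-1}\le p(j)\le t_\ell$ for all $j\in A_\ell$.
\item Query $i$ about her favorite item in each nonempty group.
\item Among the queried items, pick $j$ maximizing $v_i(j)-p(j)$. If this difference is positive, then $i$ becomes the holder of $j$, in place of any previous holder, and $p(j)$ rises to $v_i(j)$.
\end{itemize}
Match each held item to its holder, and complete the matching arbitrarily.
\end{mdframed}

\begin{theorem}\label{thm:main}
\textsc{$k$-PriceGreedy} makes at most $k$ queries per agent and has distortion at most $1+n^{1/k}$.
\end{theorem}

\begin{proof}
Each agent is queried at most once per group and holds at most one item. Let $\bar p$ denote the final prices, $\bar P$ their maximum and $W$ their sum. Every positive price is the value of the item to its holder, so the output has welfare at least $W$. Let $g_i\ge0$ be the amount by which agent $i$ raises the sum of the prices, so that $\sum_i g_i=W$.

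Fix a matching $X$, and consider the prices, levels and groups in the turn of agent $i$. Let $A_\ell$ be the group containing $x_i$, and let $j$ be her favorite item in it. Since $j$ is queried, $g_i\ge v_i(j)-p(j)$. Thus
\begin{equation}\label{eq:key}
v_i(x_i)\;\le\; v_i(j)\;\le\; g_i+p(j)\;\le\; g_i+t_\ell .
\end{equation}
Prices never fall and $t_{\ell-1}\le p(x_i)$, so \eqref{eq:levels} gives
\[
t_\ell\le\bar P
\qquad\text{and}\qquad
t_\ell\le r\,\bar p(x_i)+\frac{r-1}{n-1}\,\bar P .
\]
Sum \eqref{eq:key} over the agents, using the first bound for one agent with $\bar p(x_i)=\bar P$ and the second for the other $n-1$:
\[
\SW(X)\;\le\; W+\bar P+r\,(W-\bar P)+(r-1)\,\bar P\;=\;(1+r)\,W. \qedhere
\]
\end{proof}

The algorithm performs $O(kn^2)$ arithmetic operations and comparisons. The distortion guarantees for one-sided matching in Theorems 2, 3 and 8 of \citet{ABFV22} now follow by choosing $k$.

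\begin{corollary}\label{cor:all}
For unrestricted valuations, a deterministic algorithm can achieve
\begin{itemize}[itemsep=3pt,topsep=4pt]
\item distortion $1+n^{1/(\lambda+1)}\le2n^{1/(\lambda+1)}$ with $\lambda+1$ queries per agent, for every integer $\lambda\ge0$, which proves the Tradeoff Theorem;
\item distortion $1+\sqrt n=O(n^{2/3}\sqrt{\log n})$ with two queries per agent;
\item distortion $3$ with $\lceil\log n\rceil$ queries per agent.
\end{itemize}
\end{corollary}

\begin{remark}
\citet{ABFV22} state each of these theorems for a named algorithm, whereas Corollary~\ref{cor:all} obtains all the guarantees from a different one. For readers who want the Tradeoff Theorem for their algorithm $\lambda$-TSF itself, here is their own argument with its cases merged. Let $r=n^{1/(\lambda+1)}$. That algorithm queries the top value $v_i^*$ of each agent. With $\lambda$ binary searches of at most $\lceil\log n\rceil$ queries each, it rounds her values for the other items down to the set $\{v_i^*/r,\dots,v_i^*/r^\lambda,0\}$. It then computes a matching whose total rounded value $\tilde W$ is maximum. The rounded values satisfy $\tilde v_i(j)\le v_i(j)\le r\,\tilde v_i(j)+v_i^*/r^\lambda$, and $v_i^*\le\tilde W$. So the output has welfare at least $\tilde W$, while every matching has welfare at most $(r+n/r^\lambda)\tilde W=2r\tilde W$.
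\end{remark}

\section{Lower bounds}\label{sec:lower}

This section is independent of the previous one. We use the block instances of \citet{ABFV22}, and replace their induction over the blocks by the pigeonhole principle.

\begin{theorem}[{\citealp[Theorems 6 and 7]{ABFV22}}]\label{thm:lower}
For $k\ge1$, every $k$-query algorithm has distortion $\Omega(n^{1/k}/k)$ for unrestricted valuations and $\Omega(n^{1/(k+1)}/k)$ for unit-sum valuations.
\end{theorem}

\begin{proof}
Let $b\ge2$ be an integer with $n\ge4b^k$. Split the items into blocks $B_0,\dots,B_{k+1}$, where $|B_\ell|=b^\ell$ for $\ell\le k$. The first $k+1$ blocks contain $s<2b^k\le n/2$ items in total. All agents have the same ranking, which lists the blocks in order. The \emph{base value} of an item is $b^{-\ell}$ in $B_\ell$ for $\ell\le k$, and $0$ in $B_{k+1}$.

Answer every query with the base value. The output $Y$ then has welfare $k+1$ under the base values. Call a block \emph{untouched} by agent $i$ if she is neither queried about nor matched to any of its items. Raising her values on such a block, consistently with the ranking, changes neither the run of the algorithm nor $\SW(Y)$.

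\medskip\noindent\emph{Unrestricted valuations.}
Take $b=\lfloor(n/4)^{1/k}\rfloor$. We claim that the distortion is at least $b/(k+1)$, which is trivial if $b<2$. At least $s$ agents are matched into $B_{k+1}$, and each of them leaves one of $B_0,\dots,B_k$ untouched. The sizes of these blocks sum to $s$, so some $B_\ell$ with $\ell\le k$ is untouched by at least $|B_\ell|$ agents. Raise their values on $B_\ell$ to $b^{1-\ell}$, which respects the ranking. Giving them the items of $B_\ell$ yields welfare at least $b$.

\medskip\noindent\emph{Unit-sum valuations.}
Take $b=\lfloor(n/2)^{1/(k+1)}\rfloor$. We claim that the distortion is at least $(b-k-1)/(k+1)$, which is trivial if $b\le k+1$. Otherwise $n\ge2b^{k+1}\ge4b^k$ and $|B_{k+1}|\ge b^{k+1}$. By scaling, we may require the values of each agent to sum to $b$ instead of $1$. Each agent leaves one of the $k+2$ blocks untouched. Choose one such block for her, and spread an additional value of $b-k-1$ evenly over it. Her values now sum to $b$. They respect the ranking, because the new value of an item in the chosen block $B_\ell$ is at most $b/|B_\ell|\le b^{1-\ell}$. (The same construction shows that the answers were consistent with a normalized profile throughout the run.) The block sizes sum to $n$, so some $B_\ell$ is chosen for at least $|B_\ell|$ agents. Giving them its items yields welfare at least $b-k-1$.

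\medskip
Finally, $b+1\ge n^{1/k}/4$ in the first case and $b+1\ge n^{1/(k+1)}/2$ in the second. Since the distortion is also at least $1$, both bounds follow.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

The information-distortion tradeoff in one-sided matching follows from the classical greedy analysis once the items are grouped by price. The resulting algorithm also works online, provided that items can be taken back: it meets each agent once, fixes all of her queries before hearing any of her answers, and needs no information about the agents still to come.

Theorems~\ref{thm:main} and~\ref{thm:lower} leave a gap of a factor $O(k)$ for unrestricted valuations when $k$ grows, and a gap in the exponent for unit-sum valuations. Our argument also uses the division into agents and items, so it does not cover the extensions of \citet{ABFV22} to general graph problems. It would be interesting to know which of those problems admit a one-pass algorithm with a similar guarantee.

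\end{document}
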